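\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
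\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{On Equations Defining Factorization Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{12cm}{\small
{\bf Abstract.}
Consider the forms in a given number of variables which factor as
$G_1^{\lambda_1}\cdots G_n^{\lambda_n}$, with $G_i$ of prescribed degrees.
We prove that the Castelnuovo--Mumford regularity of this variety, and hence
the degree of its equations, is bounded independently of the exponents
$\lambda_i$. The same is true for products of sections of line bundles on any
variety, and for cycles in Chow coordinates. Finitely many polynomials in the
exponents describe all the Hilbert functions beyond a fixed degree. We also
show that the bound must grow at least exponentially with $n$.}
\end{center}

\section{Introduction}
Let $F$ be a complex form of degree $d$ in $r+1$ variables. Given positive
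integers $\delta_i,\lambda_i$ with $\sum\delta_i\lambda_i=d$, one would like to
tell from the coefficients of $F$ whether
\begin{equation}\label{factor}
F=G_1^{\lambda_1}\cdots G_n^{\lambda_n},\qquad \deg G_i=\delta_i .
\end{equation}
For instance, $F$ may be required to be the cube of a quadric times the square
of a cubic. The forms \eqref{factor} make up a projective variety $X_\lambda$,
which we call a factorization locus. The problem is to find its ideal.

For binary forms these varieties are the coincident root loci, studied by
Cayley \cite{Ca}, Hilbert \cite{Hi}, Weyman \cite{We1} and Chipalkatti
\cite{Ch}. For two distinct roots, Chipalkatti bounded the regularity of the
ideal by a quantity of order $(\lambda_1\lambda_2)^3$, and conjectured that it
is in fact at most $4$. Abdesselam and Chipalkatti \cite{AC1,AC2} proved this
and extended it to two linear factors in any number of variables. More recently,
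Raicu, Sam, Weyman and Yang \cite{RSWY} settled the case of powers of a binary
form (see section \ref{comments}). In each of these cases the regularity stays
bounded as the exponents grow. We show that this always happens.

\begin{Main}
Given $r$ and $\delta_1,\dots,\delta_n$, there is a constant $C$ such that the
ideal of $X_\lambda$ is $C$-regular for every $\lambda$. In particular it is
generated in degrees $\le C$.
\end{Main}

The degree of $X_\lambda$ and the dimension of its ambient space are in general
unbounded, and $X_\lambda$ is usually not normal. The full statement is
Theorem \ref{main}. There the $G_i$ may be taken from finite dimensional
subspaces of any integral domain over $\C$, and may be subject to arbitrary
closed conditions.

Section \ref{consequences} contains three further results. Theorem
\ref{hilbert} describes the Hilbert functions of all the $X_\lambda$ by finitely
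many polynomials. Theorem \ref{variables} shows that for linear factors the
degrees of the generators are bounded in terms of $n$ alone. Theorem \ref{lower}
shows that for general $\lambda$ one needs equations of degree at least
$\prod(\delta_i+1)$, even set-theoretically. The constant $C$ comes from
noetherian induction, and we do not obtain an explicit value for it.

The proof treats the exponents as indeterminates. In section \ref{generic} we
construct a scheme $\cX$ of finite type which specializes to the $X_\lambda$.
This does not yet bound the regularity, because the line bundles
$\cO_{X_\lambda}(1)$ do not form a bounded family. In section \ref{ideal} we
control them by the linear differential equation
$dF=F\sum\lambda_i\,dG_i/G_i$, whose degree in the $G_i$ does not depend on
$\lambda$.

We work over $\C$ and its extension fields, and use the language of \cite{Ha}.

\section{Preliminaries}
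\subsection{Definition of the Factorization Locus}
Fix an integral domain $A$ containing $\C$, and nonzero finite dimensional
subspaces $V_1,\dots,V_n\subseteq A$. Replacing $A$ by a localization of the
subalgebra which they generate, we assume that $M=\Spec A$ is a smooth
irreducible affine variety. Put
\[ \bP=\PP V_1\times\dots\times\PP V_n,\qquad N=\dim\bP, \]
where $\PP V_i$ is the space of lines in $V_i$. For $u\in\mathbb Z^n$ we have a
line bundle $\cO(u)$ on $\bP$. Vectors are compared componentwise, and
$\one=(1,\dots,1)$.

For $u\ge0$, let $S_u\subseteq A$ be the span of the products $\prod G_i^{u_i}$
with $G_i\in V_i$. The line spanned by this product is a subbundle
$\cO(-u)\subseteq S_u\otimes\cO$. Dually we have a surjection
$S_u^*\otimes\cO\to\cO(u)$. The evaluations at the points $z$ of any dense
subset of $M$ span $S_u^*$, and evaluation at $z$ gives the section
$\prod G_i(z)^{u_i}$ of $\cO(u)$.

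An \emph{exponent vector} is an $n$-tuple $\lambda$ of positive integers. It
defines a morphism
\[ f_\lambda:\bP\lra\PP S_\lambda,\qquad
(G_1,\dots,G_n)\longmapsto F=\prod G_i^{\lambda_i}. \]
This is finite, since $f_\lambda^*\cO(1)=\cO(\lambda)$ is ample.

\begin{Definition}
For a closed subscheme $Y\subseteq\bP$, the \emph{factorization locus}
$X_\lambda(Y)$ is the scheme-theoretic image of $Y$ under $f_\lambda$. We write
$X_\lambda$ for $X_\lambda(\bP)$.
\end{Definition}

\begin{Examples}\label{examples}
(a) If $A=\Sym^\bullet V$ and $V_i=\Sym^{\delta_i}V$, we recover
\eqref{factor}. For $\dim V=2$ this is the coincident root locus of the
partition having $\delta_i$ parts equal to $\lambda_i$ for each $i$.

(b) Let $L_1,\dots,L_n$ be effective line bundles on an integral projective
variety, and $V_i=H^0(L_i)$. After trivializing the $L_i$ on an affine open set,
$X_\lambda$ is the locus of divisors $\sum\lambda_iD_i$ with $D_i\in|L_i|$.

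(c) The Chow form of a sum of effective cycles of the same dimension in
projective space is the product of their Chow forms \cite[Ch.~4]{GKZ}. If $Y$ is
a product of Chow varieties of $k$-dimensional cycles of given degrees, then
$X_\lambda(Y)$ is the locus of cycles $\sum\lambda_iZ_i$, in Chow coordinates.
\end{Examples}

\subsection{Regularity}
The ideal of a closed subscheme $Z\subseteq\PP^D$ is \emph{$C$-regular} if
$H^p(\cI_Z(C-p))=0$ for all $p\ge1$. The saturated ideal is then generated in
degrees $\le C$, and its $i$-th syzygies in degrees $\le C+i$ (see \cite{Mu}).

\begin{Lemma}\label{reg}
Let $\dim Z\le N$ and $m_0\ge0$. Suppose that for all $m\ge m_0$ we have
$H^p(\cO_Z(m))=0$ for $p\ge1$, and that $H^0(\cO_{\PP^D}(m))\to H^0(\cO_Z(m))$
is onto. Then $\cI_Z$ is $(m_0+N+1)$-regular.
\end{Lemma}
\begin{proof}
Put $C=m_0+N+1$, and use $0\to\cI_Z\to\cO_{\PP^D}\to\cO_Z\to0$. We have
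$H^p(\cO_{\PP^D}(C-p))=0$ for all $p\ge1$. For $p\le N+1$ the hypothesis applies
to $m=C-p$. For $p>N+1$ the group $H^{p-1}(\cO_Z(C-p))$ vanishes by dimension.
\end{proof}

\subsection{Specialization}\label{spread}
Let $T$ be an irreducible variety with function field $K$. Any finite collection
of $K$-schemes of finite type, coherent sheaves, morphisms and identities
between them extends over a dense open subset of $T$ \cite[\S8]{EGA}. We denote
the fibre over $t\in T$ by a subscript. By generic flatness \cite[\S6.9]{EGA},
finitely many given exact sequences remain exact on the fibres once $T$ is
shrunk. Direct image under a finite morphism commutes with passage to fibres.

Let $\cG$ be a coherent sheaf on $\bP_K$. After shrinking $T$, there is an
integer $a\ge0$ such that
\begin{equation}\label{serre}
H^p(\bP,\cG_t(v))=0\qquad\text{for all } p\ge1,\ v\ge a\one,\ t\in T .
\end{equation}
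Indeed, choose an exact sequence $\cE_{N-1}\to\dots\to\cE_0\to\cG\to0$ in which
$\cE_l$ is a sum of copies of $\cO(-a_l\one)$. Specialize it, and take $a$ at
least as large as all the $a_l$. We may also assume that $\chi(\cG_t(v))$ is a
polynomial in $v$ independent of $t$, and that for one given $v$ a basis of
$H^0(\cG(v))$ specializes to a basis of each $H^0(\cG_t(v))$.

\section{The locus with indeterminate exponents}\label{generic}
Let $K\supseteq\C$ be a field. Call $\tau\in K^n$ \emph{admissible} if
$\sum c_i\tau_i\ne0$ whenever the $c_i$ are nonnegative integers, not all zero.
Fix such a $\tau$. The product $\prod G_i^{\tau_i}$ is not an algebraic
function, but its logarithmic derivative
\[ \omega=\sum_i\tau_i\,\frac{dG_i}{G_i} \]
is a rational $1$-form on $M_K$. Its residue along a prime divisor is
$\sum c_i\tau_i$, where $c_i$ is the order of $G_i$ along the divisor. By
admissibility,
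\begin{equation}\label{poles}
\text{the polar locus of $\omega$ is the zero locus of } Q=G_1\cdots G_n .
\end{equation}

\subsection{The Affine Pieces}
For $z\in M(K)$, let $U_z\subseteq\bP_K$ be the open set where $Q(z)\ne0$. We
only use points $z$ for which it is nonempty. Choose local coordinates $w$ on
$M_K$ centred at $z$, and expand
\begin{equation}\label{series}
\prod_i\Big(\frac{G_i}{G_i(z)}\Big)^{\tau_i}\in\cO(U_z)[[w]]
\end{equation}
by the binomial theorem. Let $B_z\subseteq\cO(U_z)$ be the $K$-subalgebra
generated by the coefficients. Passing to the logarithm, we see that $B_z$ is
also generated by the Taylor coefficients of $\omega$ at $z$. Its formation
commutes with extension of $K$.

\begin{Lemma}\label{finite}
The algebra $B_z$ is finitely generated, and $\cO(U_z)$ is a finite
$B_z$-module.
\end{Lemma}
\begin{proof}
Choose a basis $e_{i0},e_{i1},\dots$ of $V_i\otimes K$ with $e_{i0}(z)=1$, such
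that the $e_{ik}$ with $k\ge1$ vanish at $z$ and have linearly independent
leading forms $\bar e_{ik}(w)$. Writing
$G_i/G_i(z)=e_{i0}+\sum_{k\ge1}y_{ik}e_{ik}$ identifies $\cO(U_z)$ with $K[y]$.
Give $y_{ik}$ the weight $\deg\bar e_{ik}\ge1$.

The coefficient in \eqref{series} of a monomial of degree $j$ in $w$ has weight
at most $j$. Its part of weight $j$ is the corresponding coefficient of
\begin{equation}\label{leading}
\prod_i\Big(1+\sum_{k\ge1}y_{ik}\,\bar e_{ik}(w)\Big)^{\tau_i}.
\end{equation}
Suppose that \eqref{leading} equals $1$ for some values of $y$ in an extension
field. Its logarithmic derivative then has no poles. By admissibility, each of
the polynomials in parentheses is constant, so $y=0$.

Hence finitely many of the coefficients of \eqref{leading} of positive weight
generate an ideal of finite colength in $K[y]$. Let $B_0\subseteq B_z$ be
generated by the corresponding coefficients of \eqref{series}. By induction on
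the weight, monomials spanning $K[y]$ modulo this ideal generate $K[y]$ as a
$B_0$-module. Both assertions follow, since $B_0$ is noetherian.
\end{proof}

\subsection{Gluing}
Write $\cX_z=\Spec B_z$. The morphism $f:U_z\to\cX_z$ is finite and surjective,
and $\cO_{\cX_z}\to f_*\cO_{U_z}$ is injective. So two morphisms from an open
subset of $\cX_z$ are equal as soon as their composites with $f$ are equal.

Two geometric points of $U_z$ with the same image have the same form $\omega$,
because a rational form is determined by its Taylor series. Now let $z'$ be
another point. By \eqref{poles}, the set $U_z\cap U_{z'}$ is a union of fibres
of $f$. It is therefore the preimage of an open subset
$\cX_{zz'}\subseteq\cX_z$.

\begin{Lemma}\label{glue}
Every element of $B_{z'}$ is a regular function on $\cX_{zz'}$.
\end{Lemma}
\begin{proof}
Let $(R,\fm)$ be the local ring of $\cX_{zz'}$ at a closed point, and let
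$R'\supseteq R$ be the stalk of $f_*\cO$ there. We must show that the Taylor
coefficients of $\omega$ at $z'$ lie in $R$. Since $R'/R$ is a finite
$R$-module, by Krull's theorem it suffices to show that they lie in
$R+\fm^lR'$ for every $l$.

The $K$-algebra $\bar R=R'/\fm^lR'$ is finite dimensional. Normalize the $G_i$
by $G_i(z)=1$, and regard $Q$ as an element of $A\otimes\bar R$. Its values at
$z$ and $z'$ are units of $\bar R$. Hence its norm $\nu\in A\otimes K$ is
nonzero at both points. By the Cayley--Hamilton theorem $Q$ divides $\nu$, so
$\nu\omega$ is a regular $1$-form on $M$ with coefficients in $\bar R$.

Let $\varphi:\bar R\to K$ be a linear functional which vanishes on the image of
$R$. Then $\varphi(\omega)=\nu^{-1}\varphi(\nu\omega)$ is a rational $1$-form on
$M_K$, regular at $z$ and $z'$. At either point, its Taylor coefficients are
obtained by applying $\varphi$ to those of $\omega$. At $z$ they all vanish,
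since $B_z\subseteq R$. Thus $\varphi(\omega)=0$, and they vanish at $z'$ as
well. As $\varphi$ was arbitrary, the lemma follows.
\end{proof}

The lemma gives morphisms $\cX_{zz'}\to\cX_{z'z}$ compatible with $f$. By the
uniqueness noted above, they are isomorphisms and satisfy the cocycle condition.
Choose finitely many points $z\in M(\C)$ such that the $U_z$ cover $\bP$. Gluing
the corresponding $\cX_z$, we get a $K$-scheme $\cX$ of finite type with a finite
surjective morphism
\[ f:\bP_K\lra\cX . \]
For any extension $L\supseteq K$ and any further point $z\in M(L)$, the same
argument identifies $\Spec B_z$ with an open subscheme of $\cX_L$ whose preimage
is $U_z$.

\subsection{Return to Integer Exponents}\label{setting}
Let $T\subseteq\C^n$ be an irreducible closed subvariety in which the exponent
vectors are Zariski dense. Let $K$ be its function field, and $\tau\in K^n$ the
vector of coordinate functions. This is admissible, since $\sum c_i\tau_i$ is
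positive at every exponent vector. We say that a statement holds for
\emph{general $\lambda$} if it holds for all exponent vectors in some dense open
subset of $T$.

\begin{Proposition}\label{special}
For general $\lambda$, the morphism $f:\bP_K\to\cX$ specializes to
$f_\lambda:\bP\to X_\lambda$.
\end{Proposition}
\begin{proof}
Let $z$ be one of the chosen points, and replace $T$ by an affine open subset.
Every coefficient of \eqref{series} lies in $\cO(T\times U_z)$. Let $B$ be the
$\cO(T)$-subalgebra generated by finitely many coefficients which generate
$B_z$. After shrinking $T$, the ring $\cO(T\times U_z)$ is finite over $B$, and
by generic freeness the module $\cO(T\times U_z)/B$ is free over $\cO(T)$. Each
of the remaining coefficients is a torsion element of this module, and so lies
in $B$.

By freeness, the fibre of $B$ at $\lambda$ injects into $\cO(U_z)$. Its image is
thus generated by all the Taylor coefficients of $F/F(z)$, where
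$F=\prod G_i^{\lambda_i}$. The Taylor coefficients at $z$ span $S_\lambda^*$, so
this image is the coordinate ring of $X_\lambda\cap\{F(z)\ne0\}$. These
identifications are compatible with the maps from $\bP$, hence they agree on
overlaps.
\end{proof}

Consequently a coherent sheaf $\cF$ on $\cX$ specializes to a sheaf
$\cF_\lambda$ on $X_\lambda$, and a closed subscheme $Z\subseteq\cX$ to a
subscheme $Z_\lambda\subseteq X_\lambda$. If $Z$ is defined by the kernel of
$\cO_\cX\to f_*\cO_{Y_K}$, then $Z_\lambda=X_\lambda(Y)$ for general $\lambda$.
The twists $\cF_\lambda(m)$ are defined only after specialization.

\section{The ideal of the factorization locus}\label{ideal}
\subsection{Multiplication of Sections}
In this subsection we work on $\bP$ over $\C$. For $u\ge0$, let $\cM_u$ be the
kernel of $S_u^*\otimes\cO\to\cO(u)$.

\begin{Lemma}\label{linear}
For every $u\ge0$ there is a finite dimensional vector space $W_u$ and a
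surjection $W_u\otimes\cO(-\one)\to\cM_u$.
\end{Lemma}
\begin{proof}
Put $F=\prod G_i^{u_i}$. For $E\in S_u$, consider the $1$-form
\[ \psi(E)=Q\,dE-E\sum_iu_i\,\frac{Q}{G_i}\,dG_i=QF\;d(E/F). \]
The middle expression is linear in $E$ and in each $G_i$. It therefore defines a
bundle map $\psi:S_u\otimes\cO\to W_u^*\otimes\cO(\one)$, where $W_u^*$ is a
finite dimensional space of $1$-forms on $M$. The last expression shows that at
every point of $\bP$ the kernel of $\psi$ is the line spanned by $F$. Thus
$\psi$ has constant rank and kernel $\cO(-u)$. Its transpose is the required
surjection.
\end{proof}

\begin{Proposition}\label{mult}
Let $\cG$ be a coherent sheaf on $\bP$ such that $\cG(v)$ has no higher
cohomology for $v\ge a\one$, and put $b=a+N$. Let $u^1,\dots,u^k\ge0$ be vectors
whose sum $u$ satisfies $u\ge3Nu^j$ for each $j$. Then the multiplication map
\[ S_{u^1}^*\otimes\dots\otimes S_{u^k}^*\otimes H^0(\cG(b\one))\lra
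H^0(\cG(u+b\one)) \]
is surjective.
\end{Proposition}
\begin{proof}
Abbreviate $S_{u^j},W_{u^j},\cM_{u^j}$ to $S_j,W_j,\cM_j$. Define vector bundles
$\cE_j$ by
\begin{equation}\label{ej}
0\lra\cE_j\lra W_j\otimes\cO(-\one)\lra\cM_j\lra0 .
\end{equation}
For $I\subseteq\{1,\dots,k\}$, write $\cE_I$ and $\cM_I$ for the tensor products
over $j\in I$, and $u^I=\sum_{j\in I}u^j$. Let $\bar u$ be the componentwise
maximum of the $u^j$, so that $u\ge3N\bar u$. Exact sequences of vector bundles
stay exact after tensoring with $\cG$, and we use this freely.

\smallskip\noindent
Step 1: \emph{If $|J|\le N$ and $v\ge a\one+2N\bar u$, then $\cG(v)\otimes\cM_J$
has no higher cohomology.}

Each $\cM_j$ has the Koszul resolution
\[ \dots\lra\wedge^3S_j^*\otimes\cO(-2u^j)\lra\wedge^2S_j^*\otimes\cO(-u^j)
\lra\cM_j\lra0 . \]
The tensor product of these over $j\in J$ is a left resolution of $\cM_J$. Its
$l$-th term, for $l\ge0$, is a sum of line bundles $\cO(-v')$ with
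$v'\le(l+|J|)\bar u$. For $l<N$ this term has no higher cohomology after
tensoring with $\cG(v)$. Since $\dim\bP=N$, the claim follows.

\smallskip\noindent
Step 2: \emph{For every $I$, the sheaf $\cG(u-u^I+b\one)\otimes\cE_I$ has no
cohomology in degree $|I|+1$.}

We may assume $|I|<N$. The sequences \eqref{ej} give a right resolution of
$\cE_I$ of length $|I|$. Its terms are sums of bundles
$\cM_J\otimes\cO(-(|I|-|J|)\one)$ with $J\subseteq I$. We have
$u-u^I\ge2N\bar u$ and $b-|I|\ge a$, so Step 1 applies to every term. Hence
there is no cohomology in degrees greater than $|I|$.

\smallskip\noindent
Step 3: Place the complex $W_j\otimes\cO(-\one)\to S_j^*\otimes\cO$ in degrees
$-1,0$. Its differential has constant rank, and its cohomology sheaves are
$\cE_j$ and $\cO(u^j)$. Let $\cK^\bullet$ be the tensor product of these $k$
complexes with $\cG(b\one)$. Its cohomology sheaves are
\[ \cH^{-i}=\bigoplus_{|I|=i}\cG(u-u^I+b\one)\otimes\cE_I . \]
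We compare the two hypercohomology spectral sequences. The term $\cK^{-i}$ is a
sum of copies of $\cG((b-i)\one)$. Thus $H^i(\cK^{-i})=0$ for all $i\ge1$, by
hypothesis if $i\le N$ and by dimension otherwise. It follows that
$H^0(\cK^0)\to\mathbb H^0(\cK^\bullet)$ is onto. By Step 2 we have
$H^{i+1}(\cH^{-i})=0$ for all $i\ge1$, so
$\mathbb H^0(\cK^\bullet)\to H^0(\cH^0)$ is onto. The composite of these two
maps is the multiplication map.
\end{proof}

\begin{Corollary}\label{span}
With $\cG$ and $b$ as above, let $c\ge\max(b,1)$ and $m\ge(3N+1)c$. Let
$\lambda$ be any exponent vector, and $M'\subseteq M$ any dense subset. Then
$H^0(\cG(m\lambda))$ is spanned by the products
\[ \Phi\cdot\prod_iG_i(z)^{c\lambda_i-b}\cdot s, \]
where $\Phi\in\Sym^{m-c}S_\lambda^*$, $z\in M'$ and $s\in H^0(\cG(b\one))$.
\end{Corollary}
\begin{proof}
Apply the proposition to $c\lambda-b\one$ and $m-c$ copies of $\lambda$. Each of
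these vectors lies between $0$ and $c\lambda$, and their sum is at least
$(m-c)\lambda\ge3Nc\lambda$.
\end{proof}

\subsection{Vanishing of Higher Cohomology}
We return to the setting of \S\ref{setting}.

\begin{Lemma}\label{trace}
For every nonzero coherent sheaf $\cF$ on $\cX$, there is a coherent sheaf $\cG$
on $\bP_K$ and a nonzero map $\varepsilon:f_*\cG\to\cF$. Consequently $\cF$ has a
finite filtration whose successive quotients are quotients of sheaves of the
form $f_*\cG$.
\end{Lemma}
\begin{proof}
The sheaf $\mathcal Hom(f_*\cO,\cF)$ is a coherent $f_*\cO$-module, so it equals
$f_*\cG$ for some coherent $\cG$. Let $\varepsilon$ be evaluation at $1$. If $x$
is an associated point of $\cF$, then $\cF_x$ contains a copy of the residue
field $k(x)$. Since $f$ is surjective, the algebra $(f_*\cO)_x\otimes k(x)$ is
nonzero, and it has a linear functional sending $1$ to $1$. Hence
$\varepsilon_x\ne0$. Now repeat with the cokernel of $\varepsilon$. The process
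stops because $\cF$ is noetherian.
\end{proof}

\begin{Proposition}\label{vanish}
For every coherent sheaf $\cF$ on $\cX$ there is an integer $m_0$ such that, for
general $\lambda$,
\[ H^p(X_\lambda,\cF_\lambda(m))=0\qquad\text{for all } p\ge1,\ m\ge m_0 . \]
\end{Proposition}
\begin{proof}
We treat all $\cF$ together by descending induction on $p$. The case $p>N$ is
trivial. By Lemma \ref{trace}, we may assume that there is an exact sequence
$0\to\cK\to f_*\cG\to\cF\to0$. For general $\lambda$ it gives an exact sequence
\[ H^p(\bP,\cG_\lambda(m\lambda))\lra H^p(\cF_\lambda(m))\lra
H^{p+1}(\cK_\lambda(m)). \]
The left group vanishes for $m\ge a$ by \eqref{serre}, since $\lambda\ge\one$.
The right group vanishes by induction, for $m$ beyond a bound independent of
$\lambda$.
\end{proof}

\subsection{Lifting Sections to Forms}
\begin{Proposition}\label{lift}
For every closed subscheme $Z\subseteq\cX$ there is an integer $m_0$ such that,
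for general $\lambda$, the restriction map
\[ \Sym^mS_\lambda^*\lra H^0(\cO_{Z_\lambda}(m)) \]
is surjective for all $m\ge m_0$.
\end{Proposition}
\begin{proof}
We use noetherian induction on $Z$, the empty case being trivial. Let
$\varepsilon:f_*\cG\to\cO_Z$ be a nonzero map as in Lemma \ref{trace}. Its image
$\cJ$ is the ideal of a proper closed subscheme of $Z$, for which the
proposition holds. It is therefore enough to show that the sections of
$\cJ_\lambda(m)$ come from forms. Apply Proposition \ref{vanish} to the kernel
of $\varepsilon$. We find that, for general $\lambda$ and $m$ beyond a fixed
bound, the map
\begin{equation}\label{onto}
\varepsilon:H^0(\bP,\cG_\lambda(m\lambda))\lra H^0(\cJ_\lambda(m))
\end{equation}
is surjective.

Choose $a$ as in \eqref{serre}, and put $b=a+N$. Let $s_1,\dots,s_l$ be a basis
of $H^0(\bP_K,\cG(b\one))$. For general $\lambda$ it specializes to a basis of
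$H^0(\cG_\lambda(b\one))$.

Let $L$ be the function field of $T\times M$, and let $z\in M(L)$ be given by
the projection to $M$. The section $Q(z)$ trivializes $\cO(\one)$ over $U_z$, so
$s_k/Q(z)^b$ is a section of $\cG_L$ over $U_z$. Its image under $\varepsilon$
is a regular function on the closed subscheme $Z_L\cap\Spec B_z$ of $\Spec B_z$.
This function is thus the restriction of a polynomial in the coefficients of
\eqref{series}. Fix an integer $c\ge\max(b,1)$ which bounds the degrees of these
$l$ polynomials.

These finitely many identities specialize over a dense open subset of
$T\times M$. At an exponent vector, each coefficient of \eqref{series} becomes a
linear form on $S_\lambda$ divided by $F(z)$. Hence for general $\lambda$ there
is a dense open subset $M'\subseteq M$, depending on $\lambda$, with the
following property. For each $z\in M'$ there are forms
$\Phi_k\in\Sym^cS_\lambda^*$ such that
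\[ \varepsilon\big(s_k/Q(z)^b\big)=\Phi_k/F(z)^c
\qquad\text{on } Z_\lambda\cap\{F(z)\ne0\}. \]
Shrinking $M'$, we may assume that the hyperplane $F(z)=0$ contains no
associated point of $Z_\lambda$. Multiplying by $F(z)^c$ then gives an identity
between global sections of $\cO_{Z_\lambda}(c)$:
\[ \varepsilon\Big(\prod_iG_i(z)^{c\lambda_i-b}\cdot s_k\Big)
=\Phi_k|_{Z_\lambda}. \]
The map $\varepsilon$ commutes with multiplication by forms. By Corollary
\ref{span}, the whole image of \eqref{onto} therefore comes from forms once
$m\ge(3N+1)c$. Since $c$ does not depend on $\lambda$, the proposition is
proved.
\end{proof}

\subsection{The Regularity of the Ideal}
\begin{Theorem}\label{main}
Let $V_1,\dots,V_n$ be nonzero finite dimensional subspaces of an integral
domain over $\C$, and let $Y\subseteq\prod\PP V_i$ be a closed subscheme. There
is a constant $C$ such that the ideal of $X_\lambda(Y)$ is $C$-regular for every
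exponent vector $\lambda$.
\end{Theorem}
\begin{proof}
Let $T$ be as in \S\ref{setting}, and let $Z\subseteq\cX$ be the image of $Y_K$.
Propositions \ref{vanish} and \ref{lift}, together with Lemma \ref{reg}, bound
the regularity of $Z_\lambda=X_\lambda(Y)$ for all exponent vectors in a dense
open subset of $T$.

Apply this first to $T=\C^n$. Then apply it to each irreducible component of the
closure of the set of remaining exponent vectors, choosing the open subset
disjoint from the other components. The closure of the remaining set becomes
strictly smaller at each step. After finitely many steps no exponent vector
remains, and we take $C$ to be the largest of the bounds obtained.
\end{proof}

The Main Theorem is the case of Example \ref{examples}(a). By (b) and (c), the
same conclusion holds for divisors and for cycles with assigned multiplicities.

\section{Some Consequences}\label{consequences}
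\subsection{The Hilbert Function}
\begin{Theorem}\label{hilbert}
Let $Y$ and $C$ be as in Theorem \ref{main}. The exponent vectors can be divided
into finitely many classes with the following properties.
\begin{enumerate}
\item Each class consists of the exponent vectors in a locally closed subvariety
of $\C^n$.
\item For each class there is a polynomial $P\in\mathbb Q[u_1,\dots,u_n]$ such
that, for every $\lambda$ in the class and every $m\ge C$, the Hilbert function
of $X_\lambda(Y)$ in degree $m$ equals $P(m\lambda_1,\dots,m\lambda_n)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Theorem \ref{main}, the Hilbert function equals
$\chi(\cO_{X_\lambda(Y)}(m))$ for $m\ge C$. By the induction used there, it
suffices to treat general $\lambda$ in a given $T$.

The Grothendieck group of coherent sheaves on $\cX$ is generated by the classes
$[\cO_{Z'}]$ of integral closed subschemes. Choose an integral
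$Z''\subseteq\bP_K$ mapping onto $Z'$, say with degree $e'$. Then
$[f_*\cO_{Z''}]-e'[\cO_{Z'}]$ is a combination of classes with smaller support.
Let $Z$ be the image of $Y_K$. By induction on the dimension, there are coherent
sheaves $\cG,\cG'$ on $\bP_K$ and an integer $e\ge1$ such that
\[ e\,[\cO_Z]=[f_*\cG]-[f_*\cG'] . \]
This relation is a consequence of finitely many exact sequences, so it
specializes. For general $\lambda$ we obtain
\[ e\,\chi(\cO_{Z_\lambda}(m))
=\chi(\cG_\lambda(m\lambda))-\chi(\cG'_\lambda(m\lambda)). \]
By \S\ref{spread}, the right side is a fixed polynomial in $m\lambda$.
\end{proof}

For two linear factors of a binary form, two classes suffice. If
$\lambda_1\ne\lambda_2$, then $P=u_1u_2+2$ by \cite{Ch}. If
$\lambda_1=\lambda_2$, then $X_\lambda\cong\PP^2$ and $P=\binom{u_1+2}{2}$.

\subsection{The Number of Variables}
For the rest of this section we consider forms, as in \eqref{factor}. Thus
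$V_i=\Sym^{\delta_i}V$ with $\dim V=r+1\ge2$.

\begin{Theorem}\label{variables}
\ \begin{enumerate}
\item The variety $X_\lambda$ is defined set-theoretically by equations of degree
bounded in terms of $\delta_1,\dots,\delta_n$ alone.
\item If all $\delta_i=1$, then its ideal is generated in degrees bounded in
terms of $n$ alone.
\end{enumerate}
\end{Theorem}
\begin{proof}
A linear map $V\to V'$ carries the cone over $X_\lambda$ to the corresponding
cone for $V'$.

(1) Let $r>2$. By Bertini's theorem, the distinct irreducible factors of $F$
remain distinct and irreducible on a general plane. So $F$ has the form
\eqref{factor} if and only if its image under every linear map $V\to\C^3$ does.
Now pull back the equations given by Theorem \ref{main} for $r=2$.

(2) Let $C$ be the constant of Theorem \ref{main} for $\dim V=n+1$. Let $I$ be
the ideal of $X_\lambda$, and $J\subseteq I$ the ideal generated by its elements
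of degree at most $\max(C,n+2)$. Each graded piece of $I/J$ is a polynomial
functor of $V^*$, hence a sum of Schur functors. It vanishes for $\dim V=n+1$,
so all the partitions which occur have more than $n+1$ rows.

On the other hand, $X_\lambda$ lies in the variety of forms which can be written
in $n+1$ variables. The ideal of that variety is generated by catalecticant
minors of size $n+2$, and its coordinate ring involves only partitions with at
most $n+1$ rows (\cite{Po}, \cite[\S7.2]{We2}). Thus $I/J$ is a subquotient of
that coordinate ring, and must be zero.
\end{proof}

\subsection{A Lower Bound}
Let $\Sigma$ be the set of integers $\sum c_i\lambda_i$ with
$0\le c_i\le\delta_i$. It has $\prod(\delta_i+1)$ elements whenever $\lambda$
avoids finitely many hyperplanes.

\begin{Theorem}\label{lower}
If all $\lambda_i\ge2$, then $X_\lambda$ is not the common zero locus of forms of
degree less than $|\Sigma|$.
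\end{Theorem}
\begin{proof}
Choose independent linear forms $x,y\in V$. The form $x^{d-1}y$ has a simple
factor, so it is not in $X_\lambda$. Let $\Phi$ be an equation of $X_\lambda$, of
degree $m$, which does not vanish there. We show that $m\ge|\Sigma|$.

Restrict $\Phi$ to the binary forms $\sum a_jx^{d-j}y^j$, and give $a_j$ the
weight $j$. The part $\Phi_m$ of weight $m$ contains the monomial $a_1^m$. Put
\begin{equation}\label{chi}
q(t)=\Phi_m\Big(1,t,\tbinom t2,\dots,\tbinom td\Big),
\end{equation}
a polynomial of degree at most $m$. For an integer $t$ between $0$ and $d$, the
number $q(t)$ is the coefficient of $s^m$ in $\Phi(x^{d-t}(x+sy)^t)$. If
$t\in\Sigma$, then $x^{d-t}(x+sy)^t\in X_\lambda$, so $q(t)=0$. But $q(1)$ is the
coefficient of $a_1^m$, which is nonzero. Hence $m\ge\deg q\ge|\Sigma|$.
\end{proof}

In particular, the bound in Theorem \ref{variables}(2) is at least $2^n$. The
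same polynomial also bounds the embedding dimension.

\begin{Proposition}\label{embdim}
For binary forms and any $\lambda$, the Zariski tangent space of $X_\lambda$ at
$x^d$ has dimension at least $|\Sigma|-1$.
\end{Proposition}
\begin{proof}
The coordinate ring of the chart $a_0=1$ is graded, with generators
$a_1,\dots,a_d$ of distinct weights. Suppose that $a_j$ lies in the square of
the maximal ideal. This gives a relation of weight $j$ with linear term $a_j$.
Substituting as in \eqref{chi}, we get a polynomial of degree at most $j$ which
vanishes on $\Sigma$. Its coefficient of $t$ is $(-1)^{j-1}/j\ne0$, so
$j\ge|\Sigma|$. Hence $a_1,\dots,a_{|\Sigma|-1}$ are linearly independent in the
cotangent space.
\end{proof}

\section{Comments and Conjectures}\label{comments}
Abdesselam and Chipalkatti \cite{AC1,AC2} treat $\delta=(1,1)$ for every $r$,
with explicit bounds. Raicu, Sam, Weyman and Yang \cite{RSWY} treat $r=n=1$.
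They prove that for $\lambda_1,\delta_1\ge2$ the ideal has a linear resolution
with generators of degree $\delta_1+1$. Theorem \ref{lower} is sharp in that
case, and for two linear factors of a binary form with unequal exponents. For
$n=1$ and any $r$, the variety $X_\lambda$ is smooth, and an explicit bound
follows from Lemma \ref{linear} and a theorem of Yang \cite[Theorem 1.2]{Ya}.
Weyman's results \cite{We1} on binary forms with one root of high multiplicity
go in a different direction, since there the number of simple roots is allowed
to grow.

Several ideas used above have earlier sources. Complex multiplicities for binary
forms appear in \cite{KMSV}. For linear factors of binary forms, Lemma
\ref{finite} is due to Brookner, Corwin, Etingof and Sam
\cite[Proposition 2.6]{BCES}. Spink and Tseng \cite{ST} extended their
construction to weighted points on any affine variety. These constructions are
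affine, and do not keep track of the degrees of the projective equations. For
powers of binary forms, Lemma \ref{linear} is the presentation of Boralevi,
Faenzi and Lella \cite{BFL}. The use of powers of the resulting two-term complex
in Proposition \ref{mult} follows \cite{RSWY} and \cite{Ya}. Lemma \ref{trace}
is a variant of the usual d\'evissage for finite surjective morphisms
\cite[Ex.~III.4.2]{Ha}.

Spink and Tseng conjecture that the largest embedding dimension of the locus of
monic polynomials with $n$ roots of assigned multiplicities is $2^n-1$. They
prove this for $n\le3$, and the lower bound for $n=4$. Proposition
\ref{embdim}, applied to $\lambda=(1,2,4,\dots,2^{n-1})$, proves the lower bound
for all $n$. We have not proved the upper bound. The analogous question for
equations is the following.

\begin{Question}
For binary forms, is the ideal of $X_\lambda$ always generated in degrees at most
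$\prod(\delta_i+1)$?
\end{Question}

Besides the cases above, this agrees with the computation in \cite{Ch} for the
partition $(3\,2\,2)$, where the generators have degree $6$.

The regularity of $X_\lambda$ does depend on the number of variables, as the
Veronese varieties already show. Theorem \ref{variables} suggests that the
degrees of the generators do not.

\begin{Conjecture}
For all $r$ and $\lambda$, the ideal of the variety of forms \eqref{factor} is
generated in degrees bounded in terms of $\delta_1,\dots,\delta_n$ alone.
\end{Conjecture}

\end{document}
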